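\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Everywhere divergence of strong Walsh means]{A short proof of the everywhere divergence of superexponential strong means of Walsh--Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'at, Goginava and Karagulyan proved that if an increasing function $\Phi$ is not exponentially bounded, then the strong $\Phi$-means of some Walsh--Fourier series diverge everywhere. We give a short, self-contained proof, which also produces a nonnegative function. We take Schipp's product built from the signs of the Dirichlet kernel and cut each sign function off on one side. A parity count then shows that many blocks of the resulting Walsh series coincide up to sign.
\end{abstract}

\maketitle

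\section{Introduction}

For $x\in[0,1)$ and $j\ge0$ let $r_j(x)=(-1)^{\lfloor 2^{j+1}x\rfloor}$. The Walsh--Paley functions are $w_k=\prod_j r_j^{k_j}$, where $k=\sum_j k_j2^j$ with $k_j\in\{0,1\}$. The partial sums of $f\in L^1[0,1)$ are
\[
S_mf(x)=\int_0^1 f(t)D_m(x,t)\,dt,\qquad D_m(x,t)=\sum_{k=0}^{m-1}w_k(x)w_k(t).
\]

\begin{theorem}
Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with
\begin{equation}\label{growth}
\limsup_{t\to\infty}\frac{\log\Phi(t)}{t}=\infty .
\end{equation}
Then there is a nonnegative $f\in L^1[0,1)$ such that
\[
\limsup_{N\to\infty}\frac1N\sum_{k=1}^N\Phi\bigl(|S_kf(x)-s|\bigr)=\infty
\qquad\text{for every $x\in[0,1)$ and every $s\in\mathbb R$.}
\]
\end{theorem}

\subsection*{Previous results}
With $s=0$ and without the requirement $f\ge0$, this is the theorem of G\'at, Goginava and Karagulyan \cite{GGK}. It is sharp. Rodin \cite{Rod} proved that if $\Phi$ is continuous and increasing, $\Phi(0)=0$, and \eqref{growth} fails, then for every $f\in L^1$ the means with $s=f(x)$ tend to zero almost everywhere. The trigonometric analogue of the divergence theorem is due to Karagulyan \cite{Kar}.

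I know of no proof of the full theorem other than that of \cite{GGK}. As noted there, Bochkarev's example \cite{Boc} gives the conclusion when the denominator in \eqref{growth} is replaced by $t^2$. Goginava's recent short construction for de la Vall\'ee Poussin means \cite{Gog} works on the same square-root scale as Bochkarev's. The results of \cite{GO,WXY} concern unboundedness along subsequences, whereas here the partial sums must be large for a specified proportion of the indices.

\subsection*{What is new}
The contribution is the proof; the sign of $f$ and the arbitrary centre $s$ come at no extra cost. As in \cite{GGK}, we sum polynomials of bounded $L^1$ norm whose partial sums have size at least of order $n$ for a proportion of order $4^{-n}$ of the indices. The construction of such polynomials in \cite{GGK} (arXiv version) needs:
\begin{itemize}
\item a kernel index adapted to the binary digits of $x$;
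\item a large deviation inequality for the set where no suitable index is found, and a correcting term on that set;
\item specially placed nodes that align the phases of translated kernels, and a comparison of the sum over these nodes with an integral;
\item a separate argument on the support of the polynomial.
\end{itemize}
None of these is needed below. We use one kernel for all $x$, and there is no exceptional set.

Our starting point is Schipp's product $\prod_i(1+r_{n+i}g_i)$, in which the $g_i$ are translates of the sign of a Dirichlet kernel (\cite{Sch}; see also \cite[pp.~295--301]{SWS} and \cite{GO}). The classical argument finds one large block of its Walsh series at each point. The new observation is that \emph{if each $g_i$ is cut off on one side, then this block is repeated, up to sign, with frequency at least of order $2^{-n}$}. The cut-off costs only a factor of two, since one of the two sides carries at least half of the integral of the modulus of the kernel. Using one side of a kernel is an idea that goes back to Kolmogorov's example, and it also appears in \cite{GGK}. No result from the cited works is used in the proof.

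\section{The polynomial}

\begin{lemma}
Let $n\ge1$ and $M_n=2^{n+2^n+2}$. There are an integer $0<m<2^n$ and a Walsh polynomial $P_n\ge0$, with integral $2$ and spectrum in $\{0\}\cup[2^n,M_n)$, that have the following property. For every $x\in[0,1)$ there is an integer $N\in(2^n,M_n]$ such that
\begin{equation}\label{jump}
|S_{k+m}P_n(x)-S_kP_n(x)|\ge n/8
\end{equation}
for at least $2^{-2n-3}N$ positive multiples $k$ of $2^n$ with $k+m<N$.
\end{lemma}

\begin{proof}
Call the intervals $[a2^{-n},(a+1)2^{-n})$, $0\le a<2^n$, \emph{cells}. Let $V$ be the algebra of functions that are constant on each cell. It is the linear span of $w_0,\dots,w_{2^n-1}$. For $x,t$ in different cells, let $d(x,t)\in\{0,\dots,n-1\}$ be the least $j$ with $r_j(x)\ne r_j(t)$. Equivalently, the smallest dyadic interval containing $x$ and $t$ has length $2^{-d(x,t)}$.

\medskip
\emph{Step 1: the kernel.} This step is classical. Let $m=\sum_{j<n}m_j2^j$, where $m_j=1$ for even $j$ and $m_j=0$ for odd $j$. Put $\rho_j=r_j(x)r_j(t)$. Grouping the integers $k<m$ by the highest binary digit at which they differ from $m$, we get
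\[
w_m(x)w_m(t)D_m(x,t)=\sum_{j<n}m_j\rho_j\prod_{l<j}(1+\rho_l).
\]
If $d(x,t)=d$, the right side equals
\[
c_d:=\sum_{j<d}m_j2^j-m_d2^d=\frac{(-2)^{d+1}-1}{3}.
\]
Hence, for $x$ and $t$ in different cells,
\begin{equation}\label{kernel}
D_m(x,t)=w_m(x)w_m(t)\,c_{d(x,t)},\qquad\text{where } |c_d|\ge2^{d-1}.
\end{equation}
Each of the $n$ sets $\{t:d(x,t)=d\}$ has measure $2^{-d-1}$. So if $I$ is the cell containing $x$, then
\begin{equation}\label{lebesgue}
\int_{[0,1)\setminus I}|D_m(x,t)|\,dt\ge n/4 .
\end{equation}

\medskip
\emph{Step 2: one-sided signs.} List the cells as $I_1,\dots,I_{2^n}$, either from left to right or from right to left. Pick points $x_i\in I_i$ and put
\[
T_i=\bigcup_{j>i}I_j,\qquad g_i(t)=\mathbf 1_{T_i}(t)\,\sgn D_m(x_i,t).
\]
Then $g_i\in V$ and $|g_i|\le1$. Since $D_m(x,t)=D_m(x_i,t)$ for $x\in I_i$, we have
\begin{equation}\label{side}
S_mg_i(x)=\int_{T_i}|D_m(x,t)|\,dt\qquad(x\in I_i).
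\end{equation}
We claim that, for every $i$,
\begin{equation}\label{repeat}
g_i\prod_{j\in B}g_j\in\{g_i,-g_i\}\quad\text{for at least $2^{i-1-n}$ sets }B\subset\{1,\dots,i-1\}.
\end{equation}
Divide the indices $j<i$ into at most $n$ classes according to the value of $d(x_j,x_i)$. If $j<i$ and $t\in T_i$, then every interval containing $x_j$ and $t$ contains $x_i$, so
\[
d(x_j,t)=\min\{d(x_j,x_i),\,d(x_i,t)\}.
\]
Thus if $j$ and $j'$ are in the same class, then $d(x_j,t)=d(x_{j'},t)$ for all $t\in T_i$. By \eqref{kernel}, $g_jg_{j'}$ is then equal on $T_i$ to the constant $w_m(x_j)w_m(x_{j'})=\pm1$. Since $g_i$ vanishes off $T_i$, every $B$ that has an even number of elements in each class satisfies \eqref{repeat}. Half of the subsets of a nonempty class have even size, so there are at least $2^{i-1-n}$ such sets $B$.

\medskip
\emph{Step 3: the product.} Mark the two listings of the cells by a superscript $\sigma\in\{0,1\}$, and define
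\[
P_n=\sum_{\sigma=0}^{1}\,(1+r_{n+\sigma})\prod_{i=1}^{2^n}\bigl(1+r_{n+1+i}\,g_i^\sigma\bigr).
\]
Every factor is nonnegative, so $P_n\ge0$. Multiplying out and collecting the Rademacher functions of index at least $n$ gives $P_n=\sum_k w_kh_k$. Here $k$ runs over the multiples of $2^n$ in $[0,M_n)$, each $h_k$ lies in $V$, and $h_0=2$. For these $k$ and for $0\le l<2^n$ we have $w_kw_l=w_{k+l}$. Therefore $P_n$ has the stated integral and spectrum, and
\begin{equation}\label{block}
S_{k+m}P_n-S_kP_n=w_k\,S_mh_k .
\end{equation}

Fix $x$. At least half of the integral \eqref{lebesgue} comes from one side of the cell containing $x$. By \eqref{side}, there are thus $\sigma$ and $i$ with $S_mg_i^\sigma(x)\ge n/8$. Put $N=2^{n+i+2}$. For each set $B$ given by \eqref{repeat} for this $\sigma$ and $i$, let
\[
k=2^{n+\sigma}+2^{n+1+i}+\sum_{j\in B}2^{n+1+j}.
\]
These are distinct positive multiples of $2^n$ with $k+m<N$, and there are at least $2^{i-1-n}=2^{-2n-3}N$ of them. The factor $r_{n+\sigma}$ occurs in only one of the two summands of $P_n$, so
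\[
h_k=g_i^\sigma\prod_{j\in B}g_j^\sigma=\pm g_i^\sigma .
\]
Now \eqref{block} gives \eqref{jump}.
\end{proof}

\section{Proof of the theorem}

For each $\varepsilon>0$ there are arbitrarily large integers $n$ with $\Phi(\varepsilon n)\ge8^n$. Indeed, by \eqref{growth} there are arbitrarily large $t$ with $\Phi(t)\ge8^{1+t/\varepsilon}$, and we may take $n=\lceil t/\varepsilon\rceil$. So we can choose positive integers $n_1<n_2<\cdots$ with
\[
\Phi(2^{-\nu-4}n_\nu)\ge8^{n_\nu},\qquad 2^{n_{\nu+1}}\ge M_{n_\nu}.
\]
The series
\[
f=\sum_{\nu=1}^\infty2^{-\nu}P_{n_\nu}
\]
converges in $L^1$, and $f\ge0$. The intervals $[2^{n_\nu},M_{n_\nu})$ are disjoint, so on the $\nu$th of them the Walsh coefficients of $f$ are those of $2^{-\nu}P_{n_\nu}$.

Fix $x\in[0,1)$, $s\in\mathbb R$ and $\nu\ge1$. Take $m$ and $N=N_\nu$ from the lemma with $n=n_\nu$. For each $k$ that the lemma provides,
\[
|S_{k+m}f(x)-S_kf(x)|\ge2^{-\nu-3}n_\nu ,
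\]
so at least one of these two partial sums differs from $s$ by at least $2^{-\nu-4}n_\nu$. The pairs $\{k,k+m\}$ lie in $[1,N_\nu]$. They are disjoint, because each $k$ is a multiple of $2^{n_\nu}$ and $0<m<2^{n_\nu}$. Hence
\[
\frac1{N_\nu}\sum_{k=1}^{N_\nu}\Phi\bigl(|S_kf(x)-s|\bigr)
\ge2^{-2n_\nu-3}\,\Phi(2^{-\nu-4}n_\nu)\ge2^{n_\nu-3}.
\]
Since $N_\nu>2^{n_\nu}\to\infty$, the theorem follows. \qed

\end{document}
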